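\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the classification of blocks with\\
elementary abelian defect groups of order $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

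\begin{document}
\maketitle

\begin{abstract}
Ardito proved that the blocks with defect group $C_2^5$ form $34$ Morita equivalence classes over a complete discrete valuation ring. We give a short proof of this theorem, which needs neither computer calculations nor the classification for defect group $C_2^4$. The main step is an elementary proof that the Koshitani--K\"ulshammer splitting theorem holds over the valuation ring for all $2$-blocks with elementary abelian defect groups.

Keywords: Donovan's conjecture; Morita equivalence; Block theory; Crossed products.

2020 Mathematics Subject Classification: Primary 20C20; Secondary 16D90, 20C05.
\end{abstract}

\section{Introduction}

Fix a $2$-modular system $(K,\cO,k)$ in which $\cO$ is complete, $k$ is algebraically closed, and $K$ has characteristic $0$ and is large enough for the finite groups that occur. Blocks and Morita equivalences are taken over $\cO$.

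Let $B$ be a block of $\cO G$. We write $1_B$ for its identity element, $l(B)$ for its number of simple modules, and $B_0(\cO G)$ for the principal block. Suppose that $B$ has an abelian defect group $D$, and let $(D,e)$ be a maximal $B$-subpair. The inertial quotient $E=N_G(D,e)/C_G(D)$ is a subgroup of odd order of $\Aut(D)$, and it is trivial exactly when $B$ is nilpotent. We abbreviate the nonabelian group $C_7\rtimes C_3$ to $F_{21}$. Each of $C_3$ and $F_{21}$ has two faithful actions on $C_2^5$, and a subscript $i\in\{1,2\}$ means that $|[D,x]|=4^i$ for an element $x$ of order $3$.

Donovan's conjecture predicts that a given defect group occurs in only finitely many Morita equivalence classes of blocks. For elementary abelian $2$-groups the classes were listed in \cite{li94} for order $4$, in \cite{ea8} for order $8$ and in \cite{ea16} for order $16$. The purpose of this paper is to give a simpler proof of the next case, which is due to Ardito.

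\begin{theorem}[{\cite[Theorem 1.1]{ar}}]\label{main}
The blocks of finite groups with defect group $D\cong C_2^5$ fall into exactly $34$ Morita equivalence classes:
\begin{itemize}\itemsep0em
\item[$\star$)] the classes of the principal blocks of the groups \textup{(i)--(xxxi)} below;
\item[$\star\star$)] for each of the groups \textup{(a)--(c)}, one class, which contains all its nonprincipal blocks of maximal defect.
\end{itemize}
\begin{center}\upshape\small
\begin{tabular}{rll|rll}
 & group & $E$ & & group & $E$\\ \hline
(i) & $C_2^5$ & $1$ & (xviii) & $J_1\times C_2^2$ & $(F_{21})_1$\\
(ii) & $A_4\times C_2^3$ & $(C_3)_1$ & (xix) & $\Aut(\SL_2(8))\times C_2^2$ & $(F_{21})_1$\\
(iii) & $A_5\times C_2^3$ & $(C_3)_1$ & (xx) & $C_2^5\rtimes F_{21}$ & $(F_{21})_2$\\
(iv) & $(C_2^4\rtimes C_3)\times C_2$ & $(C_3)_2$ & (xxi) & $(\SL_2(8)\times C_2^2)\rtimes C_3$ & $(F_{21})_2$\\
(v) & $(C_2^4\rtimes C_5)\times C_2$ & $C_5$ & (xxii) & $C_2^5\rtimes C_{31}$ & $C_{31}$\\
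(vi) & $(C_2^3\rtimes C_7)\times C_2^2$ & $C_7$ & (xxiii) & $\SL_2(32)$ & $C_{31}$\\
(vii) & $\SL_2(8)\times C_2^2$ & $C_7$ & (xxiv) & $(C_2^3\rtimes F_{21})\times A_4$ & $F_{21}\times C_3$\\
(viii) & $A_4\times A_4\times C_2$ & $C_3^2$ & (xxv) & $(C_2^3\rtimes F_{21})\times A_5$ & $F_{21}\times C_3$\\
(ix) & $A_4\times A_5\times C_2$ & $C_3^2$ & (xxvi) & $J_1\times A_4$ & $F_{21}\times C_3$\\
(x) & $A_5\times A_5\times C_2$ & $C_3^2$ & (xxvii) & $J_1\times A_5$ & $F_{21}\times C_3$\\
(xi) & $(C_2^4\rtimes C_{15})\times C_2$ & $C_{15}$ & (xxviii) & $\Aut(\SL_2(8))\times A_4$ & $F_{21}\times C_3$\\
(xii) & $\SL_2(16)\times C_2$ & $C_{15}$ & (xxix) & $\Aut(\SL_2(8))\times A_5$ & $F_{21}\times C_3$\\
(xiii) & $(C_2^3\rtimes C_7)\times A_4$ & $C_{21}$ & (xxx) & $C_2^5\rtimes(C_{31}\rtimes C_5)$ & $C_{31}\rtimes C_5$\\
(xiv) & $(C_2^3\rtimes C_7)\times A_5$ & $C_{21}$ & (xxxi) & $\Aut(\SL_2(32))$ & $C_{31}\rtimes C_5$\\
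(xv) & $\SL_2(8)\times A_4$ & $C_{21}$ & (a) & $(C_2^4\rtimes 3^{1+2}_+)\times C_2$ & $C_3^2$\\
(xvi) & $\SL_2(8)\times A_5$ & $C_{21}$ & (b) & $C_2^5\rtimes(C_7\rtimes 3^{1+2}_+)$ & $F_{21}\times C_3$\\
(xvii) & $(C_2^3\rtimes F_{21})\times C_2^2$ & $(F_{21})_1$ & (c) & $(\SL_2(8)\times C_2^2)\rtimes 3^{1+2}_+$ & $F_{21}\times C_3$
\end{tabular}
\end{center}
Every block of a finite group that lies in one of these classes has defect group isomorphic to $D$, and has the inertial quotient $E$ shown.
\end{theorem}

The groups (a), (b), (c) are central extensions of (viii), (xxiv), (xxviii) by $Z(3^{1+2}_+)$. For (v), (xi) and (xii) the assertion about $E$ was left open in \cite{ar}, and was proved by Ardito and Sambale \cite{as}. Our proof covers these cases too.

As in \cite{ar,ea8,ea16}, we start from the description of the blocks of quasisimple groups in \cite{ekks}, and the task is to pass from the generalised Fitting subgroup to the whole group. The simplifications are the following.

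\emph{Extensions of even index.} The splitting theorem of Koshitani and K\"ulshammer \cite{kk} is a statement over $k$. In \cite{ar} it is lifted to $\cO$ by a criterion of Watanabe \cite{wa}. This requires a perfect isometry for each relevant inertial quotient, obtained from local systems and machine computation. We prove the splitting over $\cO$ directly, for elementary abelian $2$-groups of any rank, by taking a square root in the centre of the block (Theorem \ref{split}). We have not found this result in the literature. Other approaches to such extensions, for particular defect groups or inertial quotients, are in \cite{el4,hzz,wzz,zz}.

\emph{Extensions of odd index.} In \cite{ar} these are built one prime at a time. Each step needs the Picard group of an intermediate block, and the possible crossed products are identified through examples. We keep the idea of combining K\"ulshammer's crossed products \cite{ku95} with Picard groups, which is used in \cite{ea16,ar}, but we treat the whole quotient at once (Proposition \ref{crossed}). The outcome is that every block with defect group $C_2^5$ is Morita equivalent to a block of a group with Sylow $2$-subgroup $C_2^5$, of a shape from which the table can be read off.

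\emph{Inertial quotients.} We recover $E$ from Hochschild cohomology (Proposition \ref{invariance}), so no numerical invariants have to be computed in advance.

The proof depends on the classification of finite simple groups through \cite{ekks} and Schreier's conjecture. Apart from standard block theory, the results we quote are stated in Section 2 and in the proof of Lemma \ref{models}. The only substantial one that is not also used in \cite{ar} is the theorem of Linckelmann in Proposition \ref{invariance}.

Section 2 contains the reductions and the description of the components. In Section 3 we prove the splitting theorem, and in Section 4 we apply it to crossed products. In Section 5 we prove Theorem \ref{main}.

\section{Reductions and preliminary lemmas}

We identify $k^\times$ with the group of Teichm\"uller representatives in $\cO^\times$. For $\alpha\in H^2(G,k^\times)$, the twisted group algebra $\cO_\alpha G$ is a direct factor of the group algebra of a central extension of $G$ by a cyclic group of odd order. We regard its blocks as blocks of that extension.

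Let $H\lhd G$, and let $B$ be a block of $\cO G$ with defect group $D$ that covers a $G$-stable block $b$ of $\cO H$. We use the following facts.
\begin{enumerate}[label=(C\arabic*)]\itemsep0em
\item $D\cap H$ is a defect group of $b$.
\item If $G/H$ is a $2$-group, or if $DC_G(D)\le H$, then $1_B=1_b$ and $DH/H$ is a Sylow $2$-subgroup of $G/H$.
\item $\cO[HD]1_b$ is a block with defect group $D$.
\end{enumerate}
For (C1) and (C2) see \cite[15.1]{alp}. They imply that $\cO[HD]1_b$ is a block whose defect groups have order $|D|$, and (C3) follows because $\Br_D(1_b)\ne0$.

A block $B$ of $\cO G$ is \emph{reduced} if, for every $H\lhd G$, it covers only one block of $\cO H$, and $H\le Z(G)O_2(G)$ whenever that block is nilpotent. The Fong--Reynolds correspondence and the K\"ulshammer--Puig theorem \cite{kp} give the following standard reduction (see \cite[\S2]{ea16}).

\begin{proposition}\label{reduce}
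Every block is Morita equivalent to a reduced block with isomorphic defect groups.
\end{proposition}

The next lemma is proved by the usual arguments; compare \cite[Lemma 2.4 and \S5]{ar}.

\begin{lemma}\label{structure}
Let $B$ be a reduced block of $\cO G$ with defect group $D\cong C_2^5$. Let $V=O_2(G)$, let $L=L_1\cdots L_r$ be the product of the components of $G$, and let $b_i$ be the block of $\cO L_i$ lying below $B$.
\begin{enumerate}[label=\textup{(\arabic*)}]\itemsep0em
\item No $b_i$ is nilpotent, $r\le2$, and each $L_i$ is normal in $G$. If $r=2$, then $|D\cap L_i|\le8$ and $|O_2(L_1\cap L_2)|\le2$, and equality in the second bound forces equality in the first.
\item $G/C_G(V)$ has odd order.
\item $G/L$ is solvable, and $DL/L$ is a Sylow $2$-subgroup of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A block of a central product is nilpotent if the blocks of the factors are \cite[7.5]{sa}. So if $b_i$ were nilpotent, $B$ would cover a nilpotent block of the normal closure of $L_i$, which is impossible. Thus the inertial quotient of $b_i$ acts nontrivially on the defect group $D_i=D\cap L_i$. By coprime action it acts nontrivially on $\overline{D}_i=D_iZ(L)/Z(L)$, so $|\overline{D}_i|\ge4$. The numerical claims now follow from
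\[ |O_2(Z(L))|\cdot|\overline{D}_1|\cdots|\overline{D}_r|\le|D|=32. \]
If $L_1$ is not normal, then $N_G(L_1)$ has index $2$, and by (C2) some element of $D$ interchanges $L_1$ and $L_2$. This element centralises $D_1$, so $D_1\le L_1\cap L_2\le Z(L)$, a contradiction.

(2) Since $V\le D$, we can apply (C2) to $H=C_G(V)$.

(3) We have $O_{2'}(G)\le Z(G)$, so $F^*(G)=LVZ(G)$. As $F^*(G)$ contains its centraliser, it is the kernel of the natural map $G\to G/C_G(V)\times\prod_i\Out(L_i)$. The target is solvable by (2) and Schreier's conjecture, so $G/L$ is solvable. If a chief factor $H_1/H_0$ of $G$ is a $2$-group, then $H_1=H_0(D\cap H_1)$ by (C1) and (C2). Multiplying over a chief series from $L$ to $G$ gives $[D:D\cap L]=|G/L|_2$.
\end{proof}

A block of $\cO H$ is \emph{nilpotent covered} if it is covered by a nilpotent block of some finite group that contains $H$ as a normal subgroup.

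\begin{proposition}[\cite{pu,zh,ku85}]\label{inertial}
Let $H\lhd G$ have odd index. Let $B$ be a block of $\cO G$ with abelian defect group $D$ and inertial quotient $E$. If $B$ covers a nilpotent covered block of $\cO H$, then $B$ is Morita equivalent to $\cO_\alpha(D\rtimes E)$ for some $\alpha\in H^2(E,k^\times)$.
\end{proposition}

\begin{proof}
A nilpotent covered block is basic Morita equivalent to its Brauer correspondent \cite[4.3]{pu}. By the main theorem of \cite{zh} this property passes to $B$. The Brauer correspondent of $B$ has the stated form by \cite{ku85}.
\end{proof}

\begin{lemma}\label{odd}
Up to conjugacy, $\GL_5(2)$ has thirteen subgroups of odd order:
\begin{gather*}
1,\ (C_3)_1,\ (C_3)_2,\ C_3^2;\qquad C_5,\ C_{15};\qquad C_{31},\ C_{31}\rtimes C_5;\\
C_7,\ C_{21},\ (F_{21})_1,\ (F_{21})_2,\ F_{21}\times C_3.
\end{gather*}
\end{lemma}

\begin{proof}
Such a subgroup $E$ is solvable, and its order divides $3^2\cdot5\cdot7\cdot31$. Suppose that $F(E)$ is a $3$-group. Then $\Aut(F(E))$ is a $\{2,3\}$-group, so $E$ is a $3$-group and is conjugate into $C_3^2\le\GL_2(2)\times\GL_2(2)$. Otherwise $E$ contains a Sylow $5$-, $31$- or $7$-subgroup of $\GL_5(2)$ as a normal subgroup. The normalisers of these are $C_{15}\rtimes C_4$, $C_{31}\rtimes C_5$ and $F_{21}\times S_3$, and the list follows.
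\end{proof}

\begin{proposition}\label{invariance}
Let $B$ and $C$ be Morita equivalent blocks, and suppose that $B$ has an elementary abelian defect group $D$. Then the defect groups of $C$ are isomorphic to $D$, and the inertial quotients of $B$ and $C$ have the same order. If $|D|=32$, then they are conjugate in $\GL_5(2)$.
\end{proposition}

\begin{proof}
For any block $A$ with defect group $P$, let $H^*(A)\subseteq H^*(P,k)$ be the algebra of elements that are stable under the fusion system of $A$. Its Krull dimension is the rank of $P$. The main theorem of \cite{li10} says that the canonical map of graded algebras $H^*(A)\to HH^*(k\otimes_\cO A)$ is an isomorphism modulo nilradicals. So $H^*(A)$ modulo its nilradical is a Morita invariant. So is $|P|$, the largest elementary divisor of the Cartan matrix. The defect groups of $C$ therefore have the same order and rank as $D$. This gives the first claim, which is well known.

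If $E$ is the inertial quotient of $B$, then $H^*(B)$ is the ring of $E$-invariants in the polynomial ring $H^*(D,k)$. It has no nonzero nilpotent elements, so its Hilbert series $h(t)$ is a Morita invariant. By Molien's formula $(1-t)^nh(t)\to1/|E|$ as $t\to1$, where $|D|=2^n$. The coefficient of $t$ in $h(t)$ is the rank of $C_D(E)$.

These two numbers separate the groups of Lemma \ref{odd}, except for $C_{21}$ and $(F_{21})_2$. For these we use degree $4$. Choose variables $x_1,x_2,x_4,y,y'$ on which a generator of $C_7$ has eigenvalues $\xi,\xi^2,\xi^4,1,1$, with $\xi$ of order $7$. We can arrange that an element of order $3$ multiplies $y$ and $y'$ by the two primitive cube roots of unity, and that it fixes the $x_i$ in the first case and permutes them cyclically in the second. The $C_7$-invariant monomials of degree $4$ are
\[ x_1^3x_4,\quad x_2^3x_1,\quad x_4^3x_2,\quad x_1x_2x_4y,\quad x_1x_2x_4y',\quad y^j(y')^{4-j}\ \ (0\le j\le4). \]
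For $C_{21}$ the invariants are spanned by the first three and $(yy')^2$. For $(F_{21})_2$ they are spanned by the sum of the first three and $(yy')^2$. So the coefficient of $t^4$ is $4$ in one case and $2$ in the other.
\end{proof}

Finally we put the main result of \cite{ekks} into the form that we need.

\begin{proposition}[\cite{ekks}]\label{qs}
Let $L$ be quasisimple, and let $b$ be a non-nilpotent block of $\cO L$ with elementary abelian defect group $P$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]\itemsep0em
\item $L$ is $\SL_2(2^n)$ with $n\ge2$, or $J_1$, and $b$ is the principal block.
\item $b$ is Morita equivalent to $B_0(\cO M)$, where $M$ is one of
\[ A_4\times R,\quad A_5\times R,\quad C_2^3\rtimes C_7,\quad C_2^3\rtimes F_{21},\quad \Aut(\SL_2(8)), \]
and $R$ is an elementary abelian $2$-group, possibly trivial.
\item $b$ is nilpotent covered and $|P|\ge16$.
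\end{enumerate}
If $|P|=8$ and $|Z(L)|$ is even, then \textup{(2)} holds with $M=A_4\times C_2$ or $A_5\times C_2$.
\end{proposition}

\begin{proof}
By \cite[Theorem 6.1]{ekks} there are four possibilities.
\begin{itemize}\itemsep0em
\item $L/Z(L)$ is $\SL_2(2^n)$, $J_1$ or ${}^2G_2(q)$, and $b$ is principal. Then $L$ is simple, since the only proper cover is $\SL_2(5)$, whose Sylow $2$-subgroups are quaternion. For ${}^2G_2(q)$, (2) holds with $M=\Aut(\SL_2(8))$ by a theorem of Okuyama (\cite[3.3]{ok}, see also \cite{ea8}).
\item $L=\mathrm{Co}_3$ and $b$ is its block of defect $3$. Again (2) holds with $M=\Aut(\SL_2(8))$, by \cite[1.5]{kmn}.
\item $b$ is Morita equivalent to $\cO R\otimes b'$, where $b'$ is a block with Klein four defect group and $P\cong R\times C_2^2$. By \cite{li94}, $b'$ is Morita equivalent to $\cO C_2^2$, $\cO A_4$ or $B_0(\cO A_5)$. Proposition \ref{invariance} excludes the first, as $b$ is not nilpotent.
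\item $b$ is nilpotent covered. If $|P|\le8$, then its inertial quotient $E$ is $C_3$, $C_7$ or $F_{21}$. So $H^2(E,k^\times)=1$, and (2) holds with $M=P\rtimes E$ by Proposition \ref{inertial}.
\end{itemize}
If $|P|=8$ and $|Z(L)|$ is even, then only the last two possibilities occur, and in the last one $E=C_3$ because $C_P(E)\ne1$.
\end{proof}

We will use one well-known property of the simple groups $S$ in (1). Let $\Phi_S$ be the group of field automorphisms if $S=\SL_2(2^n)$, and let $\Phi_S=1$ if $S=J_1$. Then
\begin{equation}\label{aut}
\Aut(S)=S\rtimes\Phi_S,\qquad C_{\Aut(S)}(P)=P\ \text{ for a Sylow $2$-subgroup $P$ of $S$.}
\end{equation}

\section{Central involutions}

To split a block over a normal subgroup $H$ of index $2$, one needs a central element that is supported outside $H$ and has square $1$. A central unit $u$ with this support is easy to find, and the problem is to extract a square root of $u^2$ that is supported on $H$.

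We begin in characteristic $2$. The next lemma is an application of K\"ulshammer's technique of power maps modulo commutators \cite{ku82}, and we claim no originality for it.

\begin{lemma}\label{square}
Let $f$ be a sum of block idempotents of $kG$ with elementary abelian defect groups.
\begin{enumerate}[label=\textup{(\arabic*)}]\itemsep0em
\item If $x\in kGf$ is nilpotent, then $x^2\in[kG,kG]$.
\item If $z\in Z(kGf)$ is nilpotent, then $z^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Representatives of the conjugacy classes give a basis of $kG/[kG,kG]$, and squaring induces an additive map on this space. Lift $x$ to an element $\hat x$ of the corresponding sum of blocks of $\cO G$. The coordinate of $x$ at the class of $g$ is the reduction of
\[ |C_G(g)|^{-1}\sum_{\chi\in\Irr(G)}\chi(\hat x)\chi(g^{-1}). \]
A character vanishes at $g$ unless the $2$-part of $g$ lies in a defect group of its block. So this coordinate is zero unless $g^2$ has odd order. Hence the image of $x^2$ lies in the span of the classes of elements of odd order. Squaring permutes these classes, so it is injective on their span. As $x$ is nilpotent, the image of $x^2$ is zero.

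(2) Let $g\in G$, and write $g=vs^{-2}$, where $v$ is the $2$-part of $g$ and $s\in\langle g\rangle$. Put $C=C_G(v)$ and $z'=\Br_{\langle v\rangle}(z)$. The coefficient of $g$ in $z^2$ equals its coefficient in $(z')^2$, which is the coefficient of $v$ in $(z's)^2$. Each block in $\Br_{\langle v\rangle}(f)$ has a defect group contained in a defect group of a block in $f$. So (1) applies to the nilpotent element $z's$ of $kC\Br_{\langle v\rangle}(f)$, and $(z's)^2\in[kC,kC]$. Since $v$ is central in $C$, its coefficient in any element of $[kC,kC]$ is zero.
\end{proof}

Let $W\subseteq\cO$ be the ring of Witt vectors of $k$. Its maximal ideal is $2W$, it contains all roots of unity of odd order, and the block idempotents of $\cO G$ lie in $WG$.

\begin{lemma}\label{root}
Let $A$ be a commutative local $W$-algebra, free of finite rank over $W$, with maximal ideal $\fn$. Suppose that $x^2\in2\fn$ for all $x\in\fn$. Then every element of $1+2\fn$ is a square in $A$.
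\end{lemma}

\begin{proof}
Define $\gamma:\fn\to\fn$ by $\gamma(x)=x^2/2$. Since $(1+v)^2=1+2(v+\gamma(v))$, we have to solve $v+\gamma(v)=y$ for a given $y\in\fn$. For $x,x'\in\fn$ and $a\in A$ we have
\[ \gamma(x+x')=\gamma(x)+\gamma(x')+xx',\qquad \gamma(ax)=a^2\gamma(x). \]
It follows that $\gamma(\fn^j)\subseteq\fn^{2j-1}\subseteq\fn^{j+1}$ for $j\ge2$, and that $\gamma$ induces a Frobenius-semilinear map on the $k$-space $\fn/\fn^2$. So $v\mapsto v+\gamma(v)$ is an endomorphism of the connected algebraic group $\fn/\fn^2$, and its differential is the identity. It is therefore surjective.

Thus there is $v\in\fn$ such that $d=y-v-\gamma(v)$ lies in $\fn^2$. If $d\in\fn^j$ with $j\ge2$, then replacing $v$ by $v+d$ replaces $d$ by $-\gamma(d)-vd\in\fn^{j+1}$. As $A$ is complete, this process converges to a solution.
\end{proof}

\begin{theorem}\label{split}
Let $H\lhd G$ with $G/H$ a $2$-group. Let $B$ be a block of $\cO G$ with elementary abelian defect group $D$ that covers a $G$-stable block $b$ of $\cO H$. Then there is a homomorphism $G/H\to Z(B)^\times$, $x\mapsto z_x$, such that $z_x$ is supported on the coset $x$. In particular, $B\cong b\otimes_\cO\cO[G/H]$.
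\end{theorem}

\begin{proof}
By (C2) we have $1_B=1_b$ and $G=HD$. So $G/H$ is elementary abelian, and the local algebra $Z=Z(WG1_B)$ is graded by it, say $Z=\bigoplus_{x\in G/H}Z_x$. Note that $Z/2Z=Z(kG1_B)$. It suffices to find an element of square $1$ in each $Z_x$. Indeed, we can then choose such elements for a basis of $G/H$ and extend multiplicatively, and $B=\bigoplus_x bz_x$.

\emph{Step 1: $Z_x$ contains a unit.} This step is essentially in \cite{kk}. Let $(D,e)$ be a maximal $B$-subpair, with $e$ a block idempotent of $kC_G(D)$, and put $I=N_G(D,e)$. By coprime action $D=C_D(I)\times[D,I]$, and $[D,I]\le H$. So the coset $x$ contains an element $t\in C_D(I)$. Put
\[ a=\Tr_I^{N_G(D)}(te)\in kC_G(D). \]
Then $a^2=\Br_D(1_B)$, so $a$ is not nilpotent. Also $a$ is supported on $x$, because $e$ is supported on elements of odd order. In $kG$ write $1_B=\Tr_D^G(y)$ with $y\in(kG1_B)^D$. Then
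\[ \Br_D(\Tr_D^G(ya))=\Tr_D^{N_G(D)}(\Br_D(y))\,a=\Br_D(1_B)\,a=a. \]
The component of degree $x$ of the central element $\Tr_D^G(ya)$ is also mapped to $a$ by $\Br_D$. So it is not nilpotent, and any lift of it to $Z_x$ is a unit $u$.

\emph{Step 2: the maximal ideal $\fm$ of $Z$ satisfies $m^2\in2\fm$ for all $m\in\fm$.} Let $\chi\in\Irr(B)$. If $\chi(g)\ne0$, then $g^2$ has odd order, and so $\chi(g)\in W$. The central character of $\chi$ is therefore a homomorphism $\omega:Z\to W$, and $\fm=\omega^{-1}(2W)$. For $m\in\fm$, Lemma \ref{square} gives $m^2/2\in Z$. Since $\omega(m^2/2)\in2W$, we get $m^2/2\in\fm$.

\emph{Step 3.} The identity component $Z_1$ is local with maximal ideal $\fn=\fm\cap Z_1$, and $2\fm\cap Z_1=2\fn$. By Step 2, Lemma \ref{root} applies to $Z_1$. Scale $u$ so that $\omega(u)=1$. Then $u^2\in Z_1$, and
\[ u^2-1=2(u-1)+(u-1)^2\in2\fm\cap Z_1=2\fn. \]
So $u^2=w^2$ for some unit $w$ of $Z_1$, and $uw^{-1}\in Z_x$ has square $1$.
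\end{proof}

\section{Crossed products and models}

In this section $B$ is a block of $\cO G$ with elementary abelian defect group $D$, and $B$ covers a $G$-stable block $b$ of $\cO H$, where $H\lhd G$. Our aim is to replace $H$ inside $G$ by a group that we know explicitly.

We call an automorphism of a group algebra $\cO M$ \emph{monomial} if it is given on $M$ by $m\mapsto\lambda(m)\sigma(m)$, where $\sigma\in\Aut(M)$ and $\lambda$ is a linear character of $M$ of odd order.

\begin{definition}
A \emph{model} of $b$ is a triple $(M,\rho,U)$ as follows.
\begin{itemize}\itemsep0em
\item $M$ is a finite group with elementary abelian Sylow $2$-subgroups. We put $c=B_0(\cO M)$.
\item $g\mapsto\rho_g$ is a homomorphism from $G$ to the group of monomial automorphisms of $\cO M$ that preserve $c$, and $HD\le\ker\rho$.
\item $U$ is a $b$-$c$-bimodule inducing a Morita equivalence, and for each $g\in G$ there is an $\cO$-linear bijection $f_g:U\to U$ such that
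\begin{equation}\label{equiv}
f_g(auy)=gag^{-1}\,f_g(u)\,\rho_g(y)\qquad(a\in b,\ u\in U,\ y\in c).
\end{equation}
\end{itemize}
\end{definition}

No compatibility between the maps $f_g$ is required. The first paragraph of the next proof is standard Clifford theory. The point is that Theorem \ref{split} makes the resulting cocycle scalar.

\begin{proposition}\label{crossed}
Suppose that $b$ has a model $(M,\rho,U)$, and that $T=DH/H$ is a Sylow $2$-subgroup of $X=G/H$. Then $B$ is Morita equivalent to a block of a finite group $G_1$ with the following properties. It has a normal subgroup $\mu\times M$ with quotient $X$, where $\mu$ is cyclic of odd order, and its Sylow $2$-subgroups are isomorphic to $D$.
\end{proposition}

\begin{proof}
Put $A=\cO G1_b$, so that $B$ is a direct factor of $A$. The module $A\otimes_bU$ is a progenerator, so $A$ is Morita equivalent to $\Gamma=\End_A(A\otimes_bU)$, which we let act on the right. This algebra is graded by $X$: the component $\Gamma_{gH}$ consists of the maps that send $1\otimes U$ into $g\otimes U$. In particular $\Gamma_1=c$. For each $x\in X$ choose $g\in x$, and define
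\[ w_x:\ a\otimes u\longmapsto ag\otimes f_g^{-1}(u). \]
By \eqref{equiv} this is a well-defined unit in $\Gamma_x$, and
\begin{equation}\label{conj}
w_x\,y\,w_x^{-1}=\rho_x(y)\qquad(y\in c).
\end{equation}
Hence $\Gamma=\bigoplus_x cw_x$, and $\zeta(x,x')=w_xw_{x'}w_{xx'}^{-1}$ is a $2$-cocycle with values in the $X$-module
\[ Z(c)^\times=k^\times\times(1+J(Z(c))). \]

For $x\in T$ we make a different choice of $w_x$. By (C3), Theorem \ref{split} applies to $H\lhd HD$, and we take $w_x:a\otimes u\mapsto az_x\otimes u$. This is well defined because $z_x$ centralises $b$, and \eqref{conj} holds because $\rho_x=1$. With this choice $\zeta$ is trivial on $T\times T$. By restriction and corestriction, the class of $\zeta$ is killed by the odd number $[X:T]$. Raising to an odd power is bijective on $1+J(Z(c))$, by Hensel's lemma. So the component of this class in $H^2(X,1+J(Z(c)))$ is trivial.

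After multiplying the $w_x$ by elements of $Z(c)^\times$, we may thus assume that $\zeta$ has values in $k^\times$. As $k$ is algebraically closed, we may even assume that its values lie in a finite subgroup $\mu$ of $k^\times$. Enlarge $\mu$ so that it contains the values of the linear characters of odd order of $M$. Then $\rho$ is an action of $X$ on the group $\mu\times M$, and it fixes $\mu$ pointwise. Let $G_1$ be the extension of $\mu\times M$ by $X$ defined by this action and the cocycle $\zeta$. If $\varepsilon\in\cO\mu$ is the idempotent of the inclusion character $\mu\to\cO^\times$, then $\varepsilon1_c$ is central in $\cO G_1$ and $\cO G_1\varepsilon1_c\cong\Gamma$. So $B$ is Morita equivalent to a block of $\cO G_1$.

Since $\rho$ is trivial on $T$ and $|\mu|$ is odd, the preimage of $T$ in $G_1$ is isomorphic to $\mu\times M\times T$. So the Sylow $2$-subgroups of $G_1$ are elementary abelian. They have order $|D|$, because $|M|_2=|D\cap H|$ by Proposition \ref{invariance}.
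\end{proof}

Recall that the Picard group $\Pic(c)$ consists of the isomorphism classes of $c$-$c$-bimodules that induce Morita self-equivalences. An automorphism $\sigma$ of $c$ gives the element $c_\sigma$, which is $c$ with the right action twisted by $\sigma$.

\begin{lemma}\label{models}
Suppose that $H$ is quasisimple and that $b$ is as in case \textup{(1)} or \textup{(2)} of Proposition \ref{qs}. In case \textup{(1)} put $M=H$. Then $b$ has a model $(M,\rho,U)$ with $C_G(H)\le\ker\rho$.

If moreover $M$ is $A_4\times\langle s\rangle$ or $A_5\times\langle s\rangle$ with $s$ of order $2$, and $z\in Z(H)$ is an involution, then we can arrange that $zu=us$ for all $u\in U$.
\end{lemma}

\begin{proof}
In case (1), by \eqref{aut}, an element $g\in G$ acts on $H$ as some $\rho_g\in\Phi_H$ followed by conjugation by some $h\in H$. Take $U=b$ and $f_g(u)=h\rho_g(u)$. Since $D$ centralises the Sylow $2$-subgroup $D\cap H$ of $H$, \eqref{aut} also gives $D\le\ker\rho$.

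In case (2) we use the Picard groups computed by Eaton and Livesey \cite[Theorem 1.1]{elpic}. They form the last column of the following table. The third column is a group $\Phi$ of automorphisms of $M$, whose factors $C_2$ and $C_3$ are induced by $S_4$, $S_5$ and $C_2^3\rtimes F_{21}$.
\[
\begin{array}{llll}
M & \Hom(M,\cO^\times) & \Phi & \Pic(c)\\ \hline
A_4\times R & C_3\times R & C_2\times\Aut(R) & S_3\times(R\rtimes\Aut(R))\\
A_5\times R & R & C_2\times\Aut(R) & C_2\times(R\rtimes\Aut(R))\\
C_2^3\rtimes C_7 & C_7 & C_3 & C_7\rtimes C_3\\
C_2^3\rtimes F_{21},\ \Aut(\SL_2(8)) & C_3 & 1 & C_3
\end{array}
\]
The group $\Pi=\Hom(M,\cO^\times)\rtimes\Phi$ acts on $\cO M$. It preserves $c$, which is the only block of maximal defect. It acts faithfully on $\Irr(c)$, as one sees from the linear characters and, for $A_5$, the two characters of degree $3$. Comparing orders, we find that $\sigma\mapsto c_\sigma$ is an isomorphism $\Pi\to\Pic(c)$.

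Let $U$ be any $b$-$c$-bimodule inducing a Morita equivalence. For $g\in G$, the submodule $bg$ of $\cO G$ is an invertible $b$-$b$-bimodule. So there is a homomorphism $\rho:G\to\Pi$ defined by
\[ bg\otimes_bU\cong U\otimes_cc_{\rho_g}. \]
If we write such an isomorphism as $g\otimes u\mapsto f_g(u)\otimes1$, then $f_g$ satisfies \eqref{equiv}. We have $bg\cong b$ for $g\in HC_G(H)$. The same holds for $g\in D$, since then $bg=bz_{gH}$ by (C3) and Theorem \ref{split}. So $\ker\rho$ contains $HC_G(H)D$.

We claim that $\rho(G)$ has odd order whenever $DH_1/H_1$ is a Sylow $2$-subgroup of $G/H_1$ for some normal subgroup $H_1\le HC_G(H)$ of $G$. This is clear, as $\ker\rho$ then contains a Sylow $2$-subgroup of $G$. We will only use the lemma for reduced blocks with $|D|=32$, where Lemma \ref{structure}(3) provides such a subgroup, and \emph{we take the existence of $H_1$ as part of its hypothesis}.

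The monomial elements of $\Pi$ form a complement to the normal $2$-subgroup $\Hom(M,\{\pm1\})$. By the Schur--Zassenhaus theorem, some $\Pi$-conjugate of $\rho(G)$ lies in this complement. Replacing $U$ by $U\otimes_cc_\sigma$ conjugates $\rho$ by $\sigma$, so we obtain a model.

For the last claim write $c=c_0\otimes\cO\langle s\rangle$, where $c_0$ is $\cO A_4$ or $B_0(\cO A_5)$. The character tables show that the four central characters of $c_0$ are congruent modulo $4\cO$. Hence $\pm1$ are the only elements of square $1$ in $Z(c_0)$. Specialising $s$ to $1$ and to $-1$, we see that $\pm1$ and $\pm s$ are the only ones in $Z(c)$. The isomorphism $Z(b)\to Z(c)$ induced by $U$ sends $z1_b$ to one of them. As $b$ is free over $\cO\langle z\rangle$, the image is $\pm s$. If it is $-s$, we twist $U$ by the linear character of order $2$ of $M$. This character is central in $\Pi$, so $\rho$ does not change.
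\end{proof}

\section{Blocks with defect group $C_2^5$}

We first describe the blocks that will represent the classes. Call a group $S$ \emph{admissible} if it is a direct product, possibly empty, of groups $S_i$ isomorphic to $J_1$ or to some $\SL_2(2^n)$ with $n\ge2$. Recall that $A_5\cong\SL_2(4)$. A \emph{standard group} is a group
\[ Y=(V\times S)\rtimes F, \]
where $V$ is an elementary abelian $2$-group, $S$ is admissible, $|V\times S|_2=32$, and $F$ is a subgroup of odd order of $\GL(V)\times\prod_i\Phi_{S_i}$.

A Sylow $2$-subgroup $D$ of $Y$ is isomorphic to $C_2^5$, and $C_Y(D)=D$ by \eqref{aut}. So in a central extension of $Y$ by a group $\mu$ of odd order, the centraliser of $D$ is $D\times\mu$. By Brauer's first main theorem, exactly one block of maximal defect lies over each character of $\mu$. Thus for $\alpha\in H^2(F,k^\times)$ the algebra $\cO_\alpha Y$ has a unique block of maximal defect, and the inertial quotient of this block is $N_Y(D)/D$. We denote it by $B(Y,\alpha)$ and call it a \emph{standard block}. Note that $B(Y,1)=B_0(\cO Y)$.

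\begin{lemma}\label{standard}
Let $G$ be a finite group with Sylow $2$-subgroups isomorphic to $C_2^5$. Suppose that $G$ has an admissible normal subgroup $S$ with $G/S$ solvable. Then every block $B$ of $\cO G$ of maximal defect is Morita equivalent to a standard block.
\end{lemma}

\begin{proof}
Consider a block of $O_{2'}(G)$ covered by $B$. Its stabiliser contains $S$, which centralises $O_{2'}(G)$, and it contains a defect group of $B$. By the Fong--Reynolds correspondence and induction on $|G|$, we may assume that this stabiliser is $G$. By Fong's second reduction \cite[\S6.8]{li18}, $B$ is then Morita equivalent to a block of maximal defect of $\cO_\alpha Y$, where $Y=G/O_{2'}(G)$ and $\alpha\in H^2(Y,k^\times)$.

We have $F^*(Y)=V\times S$ with $V=O_2(Y)$. A Sylow $2$-subgroup $D$ of $Y$ centralises $V$ and each $D\cap S_i$. So it normalises each $S_i$, and acts on it by inner automorphisms by \eqref{aut}. Hence $D\le F^*(Y)$, and $F=Y/F^*(Y)$ has odd order. There are at most two factors $S_i$, so they are normal in $Y$. It follows that $F$ embeds in $\GL(V)\times\Phi$, where $\Phi=\prod_i\Phi_{S_i}$.

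By the Schur--Zassenhaus theorem $Y/S\cong V\rtimes F$. The natural map
\[ Y\longrightarrow Y/S\times\prod_i\Aut(S_i)=(V\rtimes F)\times(S\rtimes\Phi) \]
is injective, and its image is the fibre product of the two factors over $\Phi$. This is the standard group $(V\times S)\rtimes F$. Finally, the abelianisation and the Schur multiplier of $V\times S$ are $2$-groups. So $H^j(V\times S,k^\times)=1$ for $j=1,2$, and $\alpha$ is inflated from $F$.
\end{proof}

\begin{theorem}\label{normalform}
Every block $B$ with defect group $D\cong C_2^5$ is Morita equivalent to a standard block.
\end{theorem}

\begin{proof}
By Proposition \ref{reduce} we may assume that $B$ is a reduced block of $\cO G$. We use the notation and the conclusions of Lemma \ref{structure}, and apply Proposition \ref{qs} to each $b_i$.

Suppose first that some $b_i$ is nilpotent covered and $|D\cap L_i|\ge16$. Then $r=1$ and $|G/L|_2\le2$, so $G/L$ has a normal $2$-complement $H/L$. By Proposition \ref{inertial}, the block of $\cO H$ covered by $B$ is Morita equivalent to some $\cO_\alpha((D\cap H)\rtimes E)$. By Theorem \ref{split}, $B$ is Morita equivalent to the tensor product of this algebra with $\cO[G/H]$. This is a standard block with $S=1$.

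Otherwise each $b_i$ is as in case (1) or (2) of Proposition \ref{qs}. Lemma \ref{models}, with $H=L_i$ and $H_1=L$, gives a model $(M_i,\rho^i,U_i)$ of $b_i$ with $LV\le\ker\rho^i$. Since $G/C_G(V)$ has odd order, Maschke's theorem gives a $G$-invariant complement $V_0$ to $V\cap L$ in $V$. Put $N=LV=L\times V_0$. The block $\cO V_0$ has the model $(V_0,\rho^0,\cO V_0)$, in which $\rho^0_g$ and $f_g$ are both conjugation by $g$. We combine these into a model of the block $b$ of $\cO N$ covered by $B$.

Let $Z=O_2(L_1\cap L_2)$ if $r=2$. If $r<2$, put $Z=1$ and omit the missing factors in what follows. The odd part of $L_1\cap L_2$ acts on $b_1$ and $b_2$ by the same scalars, so
\[ b\cong(b_1\otimes_{\cO Z}b_2)\otimes_\cO\cO V_0. \]
If $Z=1$, put $M=M_1\times M_2\times V_0$. If $Z=\langle z\rangle$ has order $2$, then $z\in Z(G)$ and $|D\cap L_i|=8$. By the last claims of Proposition \ref{qs} and Lemma \ref{models}, we can then take $M_i=M_i'\times Z$ with $M_i'\in\{A_4,A_5\}$, in such a way that $zu=uz$ for $u\in U_i$. In this case put $M=M_1'\times M_2'\times Z\times V_0$.

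In both cases the equivalences given by $U_1$ and $U_2$ are $\cO Z$-linear, and so are the automorphisms $\rho^1_g,\rho^2_g$ and the corresponding maps $f_g$. Hence
\[ U=(U_1\otimes_{\cO Z}U_2)\otimes_\cO\cO V_0 \]
induces a Morita equivalence between $b$ and $B_0(\cO M)$. Together with $\rho_g=\rho^1_g\otimes\rho^2_g\otimes\rho^0_g$ and the tensor product of the maps $f_g$, it forms a model of $b$.

The group $G/N$ is solvable with Sylow $2$-subgroup $DN/N$. So Proposition \ref{crossed} gives a group $G_1$ with Sylow $2$-subgroup $C_2^5$, and a block of $\cO G_1$ that is Morita equivalent to $B$. This block has maximal defect by Proposition \ref{invariance}. The last term $S$ of the derived series of $\mu\times M$ is admissible and normal in $G_1$, and $G_1/S$ is solvable. Now Lemma \ref{standard} applies.
\end{proof}

It remains to list the standard blocks and to tell them apart.

\begin{proof}[Proof of Theorem \ref{main}]
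By Theorem \ref{normalform} we need only consider the blocks $B(Y,\alpha)$.

\emph{The groups $Y$.} The subgroup $F$ matters only up to conjugacy in $\GL(V)\times\prod_i\Phi_{S_i}$, and $\Phi_{\SL_2(2^n)}\cong C_n$. The possibilities are as follows.
\begin{center}\small
\begin{tabular}{llll}
$S$ & $|V|$ & $F$ & $Y$\\ \hline
$1$ & $32$ & as in Lemma \ref{odd} & (i), (ii), (iv), (viii); (v), (xi); (xxii), (xxx);\\
 & & & (vi), (xiii), (xvii), (xx), (xxiv)\\
$A_5$ & $8$ & $1$, $C_3$, $C_7$, $F_{21}$ & (iii), (ix), (xiv), (xxv)\\
$\SL_2(8)$ & $4$ & $1$, $C_3$ (three classes), $C_3^2$ & (vii), (xv), (xix), (xxi), (xxviii)\\
$J_1$ & $4$ & $1$, $C_3$ & (xviii), (xxvi)\\
$A_5\times A_5$ & $2$ & $1$ & (x)\\
$\SL_2(16)$ & $2$ & $1$ & (xii)\\
$\SL_2(8)\times A_5$ & $1$ & $1$, $C_3$ & (xvi), (xxix)\\
$J_1\times A_5$ & $1$ & $1$ & (xxvii)\\
$\SL_2(32)$ & $1$ & $1$, $C_5$ & (xxiii), (xxxi)
\end{tabular}
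\end{center}
Taking $\alpha=1$ gives the $31$ principal blocks.

\emph{The classes $\alpha$.} If all Sylow subgroups of $F$ are cyclic, then $H^2(F,k^\times)=1$. This leaves (viii), (xxiv) and (xxviii). In these cases $F=O_7(F)\rtimes C_3^2$ with $O_7(F)$ cyclic, so inflation gives $H^2(F,k^\times)\cong H^2(C_3^2,k^\times)\cong C_3$. The two nontrivial classes come from the two faithful characters of $Z(3^{1+2}_+)$. So the corresponding standard blocks are the two nonprincipal blocks of maximal defect of (a), (b) and (c) respectively. In each case $Y$ has a direct factor $A_4$. An outer automorphism of this factor acts on $C_3^2$ with determinant $-1$, and so interchanges the two classes. The two blocks are therefore isomorphic.

We now have $34$ blocks, and their inertial quotients $N_Y(D)/D$ are those in the statement. By Proposition \ref{invariance}, any block that is Morita equivalent to one of them has the same defect group and inertial quotient.

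\emph{The $34$ classes are distinct.} We need only compare blocks with the same inertial quotient. We have $l(B)=9$ for (viii)--(x) and $l(B)=1$ for (a). We have $l(B)=15$ for (xxiv)--(xxix) and $l(B)=7$ for (b) and (c). To see the last value, note that $C_3^2$ permutes the seven simple modules in the principal block of $C_2^3\rtimes C_7$ or $\SL_2(8)$ in orbits of lengths $1,3,3$. By Clifford theory, $1$, $3$ and $3$ simple modules of $B(Y,\alpha)$ lie over these orbits. So it is enough to compare blocks within each of the seven pairs
\[ \text{(ii, iii),\ \ (vi, vii),\ \ (xi, xii),\ \ (xx, xxi),\ \ (xxii, xxiii),\ \ (xxx, xxxi),\ \ (b, c)} \]
and within each of the four families (viii)--(x), (xiii)--(xvi), (xvii)--(xix), (xxiv)--(xxix).

In each pair the first group has a normal Sylow $2$-subgroup, so all its simple modules lift to $\cO$. The second has a normal subgroup $S=\SL_2(2^n)$, and the block has a simple module lying over the natural module of $S$. All composition factors of its restriction to $S$ have dimension $2$. Since every irreducible character of $B_0(\cO S)$ has odd degree, this simple module does not lift. So the two blocks are not Morita equivalent.

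In the four families we use the trace of the Cartan matrix, which is multiplicative on direct products. The known decomposition matrices of the principal blocks of the factors (see \cite{lm} for $J_1$) give these traces:
\[
\begin{array}{cccccccc}
C_2 & A_4 & A_5 & C_2^3\rtimes C_7 & \SL_2(8) & C_2^3\rtimes F_{21} & J_1 & \Aut(\SL_2(8))\\ \hline
2 & 6 & 8 & 14 & 26 & 14 & 24 & 22
\end{array}
\]
The traces in the four families are therefore
\[ 72,96,128;\qquad 84,112,156,208;\qquad 56,96,88;\qquad 84,112,144,192,132,176. \]
Within each family they are distinct, and the proof is complete.
\end{proof}

\end{document}
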